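\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.8cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\id}{id}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem*{theo1}{Theorem 1}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}

\title[The $CI$-property for generalized wreath products]{A short proof of the Kov\'acs--Ryabov theorem on decomposable Schur rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kov\'acs and Ryabov found a condition under which a generalized wreath product of two $CI$-Schur rings over a direct product of elementary abelian groups is again a $CI$-Schur ring. We derive their theorem directly from the definitions, treating the two factors one after the other instead of gluing their isomorphisms. The same argument gives Ryabov's extension to groups with a Sylow subgroup $C_4$, and it leads to an example showing that the condition is not necessary.
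\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an \emph{$S$-ring} (a \emph{Schur ring}) over a finite group $G$; all definitions are recalled in Section~2. An automorphism of $\A$ followed by an automorphism of $G$ is an isomorphism from $\A$ onto an $S$-ring over $G$. If all such isomorphisms arise in this way, then $\A$ is called a \emph{$CI$-$S$-ring}. Hirasaka and Muzychuk~\cite{HM} introduced this notion to study \emph{$DCI$-groups}, that is, groups over which any two isomorphic Cayley digraphs are isomorphic by means of a group automorphism.

Inductive proofs of the $DCI$-property require a way to pass the $CI$-property from two $S$-rings to their generalized wreath product. The following theorem of Kov\'acs and Ryabov~\cite[Theorem~1]{KR} serves this purpose, for example, for the groups $C_p^4\times C_q$~\cite{KR2} and $C_p^2\times C_q^2$~\cite{KMPRS}. Here $C_n$ is the cyclic group of order $n$, and $p$ and $q$ are distinct primes. We write $\aut_G(\A)$ for $\aut(\A)\cap\aut(G)$, and a superscript $S$ indicates the action induced on a section $S$.

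\begin{theo1}
Let $\A$ be an $S$-ring over a direct product $G$ of elementary abelian groups. Assume that $\A$ is the $S$-wreath product for an $\A$-section $S=U/L$, and that both $\A_U$ and $\A_{G/L}$ are $CI$-$S$-rings. If
\begin{equation}\label{cond}
\aut_S(\A_S)=\aut_U(\A_U)^S\aut_{G/L}(\A_{G/L})^S,
\end{equation}
then $\A$ is a $CI$-$S$-ring. This applies, in particular, when one of the two factors on the right is equal to $\aut_S(\A_S)$.
\end{theo1}

The proof in~\cite{KR} starts from a theorem of Evdokimov and Ponomarenko (see \cite[Lemma~2.3]{KR}), by which algebraic isomorphisms preserve generalized wreath products. Automorphisms of $U$ and $G/L$ are then chosen, made to agree on $S$, and glued into an automorphism of $G$. The gluing takes most of the work: one constructs a new complement to $U$ from the images of generators, proves that it is a complement, and computes the images of the basic sets outside $U$ coset by coset. The only later proof known to us is Ryabov's treatment of groups with a Sylow subgroup $C_4$~\cite[Lemma~5.3]{R}, which follows the same plan.

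The aim of this note is to show that no gluing is needed. We first multiply a given isomorphism by automorphisms of $G$ so that it fixes every basic set modulo $L$. This settles all basic sets outside $U$ at once, and only then do we use the $CI$-property of $\A_U$. What remains is removed by two automorphisms of $G$, each obtained by extending an automorphism of a direct factor by the identity. So there are no generators to choose and no coset computation, and neither algebraic isomorphisms nor the Evdokimov--Ponomarenko theorem is used.

The way in which the two factors in~\eqref{cond} serve as corrections is taken from~\cite{KR}. Like~\cite{R}, we work with isomorphisms fixing the identity; their basic properties are due to~\cite{HM} and are reproved below. Starting with the quotient is a familiar device in conjugacy arguments for regular subgroups, see \cite[Proposition~3.3]{FK} and \cite[Lemma~3.6]{KR2}.

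Section~2 fixes the notation and records two elementary lemmas. Theorem~1 is proved in Section~3. Section~4, on which that proof does not depend, contains two by-products: Ryabov's extension, and a negative answer to the question raised in~\cite{KR} whether Condition~\eqref{cond} is necessary.

\section{Preliminaries}

All groups are finite, $G$ is abelian, and $e$ denotes the identity of any group. Maps act on the right and are composed from left to right. To \emph{fix} a set means to fix it setwise. If $L\leq U\leq G$ and a permutation $f$ fixes $U$ and permutes the $L$-cosets in $U$, then $f^{U/L}$ is the induced permutation of $U/L$. In particular, $f^U$ is the restriction of $f$ to $U$.

\subsection{$S$-rings}

An \emph{$S$-ring} over $G$ is a subring $\A$ of $\mathbb{Z}G$ spanned by the sums $\sum_{x\in X}x$, where $X$ runs over a partition $\cS(\A)$ of $G$ that contains $\{e\}$ and is preserved by inversion. The classes of $\cS(\A)$ are the \emph{basic sets}. For instance, the orbits of a group $K\leq\aut(G)$ are the basic sets of an $S$-ring, denoted by $\cyc(K,G)$.

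An \emph{$\A$-subgroup} is a subgroup that is a union of basic sets. Two $\A$-subgroups $L\leq U$ form an \emph{$\A$-section} $S=U/L$. The sets $XL/L$ with $X\in\cS(\A)$ and $X\subseteq U$ are then the basic sets of an $S$-ring $\A_S$ over $S$. One calls $\A$ the \emph{$S$-wreath product} if $XL=X$ for every basic set $X$ outside $U$. The product is \emph{nontrivial}, and $\A$ is \emph{decomposable}, if moreover $L\neq\{e\}$ and $U\neq G$.

\subsection{Isomorphisms and $CI$-$S$-rings}

For $X\subseteq G$ put $R(X)=\{(g,xg): g\in G,\ x\in X\}$. Let $\A$ and $\A'$ be $S$-rings over $G$. A permutation of $G$ is an \emph{isomorphism} from $\A$ to $\A'$ if it carries $\{R(X):X\in\cS(\A)\}$ onto $\{R(X'):X'\in\cS(\A')\}$. Let $\iso(\A)$ be the set of all isomorphisms from $\A$ to $S$-rings over $G$. Those fixing each $R(X)$, $X\in\cS(\A)$, form the group $\aut(\A)$, which contains the group $G_{right}$ of translations. By definition, $\A$ is a \emph{$CI$-$S$-ring} if $\iso(\A)=\aut(\A)\aut(G)$.

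A subscript $e$ selects the permutations fixing $e$. The set $\iso(\A)_e$ is closed under right multiplication by $\aut(G)$, and $\iso(\A)=G_{right}\iso(\A)_e$. Hence $\A$ is a $CI$-$S$-ring exactly when
$$\iso(\A)_e=\aut(\A)_e\aut(G).$$
The next lemma is standard, cf.~\cite[Proposition~2.7]{HM}.

\begin{lemm}\label{isom}
Let $f\in\iso(\A)_e$ and let $H$ be an $\A$-subgroup. Then:

$(1)$ $f\in\aut(\A)$ if and only if $f$ fixes every basic set;

$(2)$ $H^f$ is a subgroup of $G$;

$(3)$ if $H^f=H$, then $f^H\in\iso(\A_H)_e$ and $f^{G/H}\in\iso(\A_{G/H})_e$.
\end{lemm}

\begin{proof}
The out-neighbours of $g$ in $R(X)$ form the set $Xg$. So a permutation $f$ fixing $e$ is an isomorphism from $\A$ to $\A'$ if and only if it maps $\cS(\A)$ onto $\cS(\A')$ and
\begin{equation}\label{nbr}
(Xg)^f=X^fg^f\quad\text{for all } X\in\cS(\A),\ g\in G.
\end{equation}
In that case $R(X)^f=R(X^f)$, which gives Statement~$(1)$. Taking the union over $X\subseteq H$, we get $(Hg)^f=H^fg^f$. For $g\in H$ this shows that $H^f$ is closed under multiplication, whence Statement~$(2)$. If $H^f=H$, then $H$ is an $\A'$-subgroup and $f$ permutes the $H$-cosets. Statement~$(3)$ now follows by restricting Eq.~\eqref{nbr} to $H$ and by reading it modulo $H$.
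\end{proof}

\subsection{Automorphisms of the underlying group}

\begin{lemm}\label{group}
Let $G$ be a direct product of elementary abelian groups and $L\leq U\leq G$. Then:

$(1)$ every subgroup $L'\leq G$ of order $|L|$ is mapped onto $L$ by an automorphism of $G$;

$(2)$ every $\psi\in\aut(G/L)$ lifts to an automorphism of $G$ fixing $L$;

$(3)$ every $\rho\in\aut(U)$ fixing each $L$-coset in $U$ extends to an automorphism of $G$ fixing each $L$-coset in $G$.
\end{lemm}

\begin{proof}
The Sylow subgroups of $G$ are vector spaces over prime fields. So subgroups of equal order are isomorphic, and we can write $G=L\times K=L'\times K'=U\times D$. For~$(1)$, take the product of isomorphisms $L'\to L$ and $K'\to K$. For~$(2)$, identify $G/L$ with $K$ and take $\id_L\times\psi$. For~$(3)$, take $\rho\times\id_D$.
\end{proof}

\section{Proof of Theorem 1}

Let $f\in\iso(\A)_e$. We have to bring $f$ into $\aut(\A)$ by multiplying it on the right by automorphisms of $G$. Lemma~\ref{isom} will be used without further mention.

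By Lemma~\ref{group}(1), we may assume that $L^f=L$. As $\A_{G/L}$ is a $CI$-$S$-ring, $f^{G/L}\in\aut(\A_{G/L})_e\psi$ for some $\psi\in\aut(G/L)$. Multiplying $f$ by a lift of $\psi^{-1}$ (Lemma~\ref{group}(2)), we may assume that $f^{G/L}\in\aut(\A_{G/L})_e$, that is,
\begin{equation}\label{modL}
(XL)^f=XL\quad\text{for all } X\in\cS(\A).
\end{equation}
Any permutation with this property fixes $U$ and every basic set outside $U$.

As $\A_U$ is a $CI$-$S$-ring, $f^U=h\varphi$ with $h\in\aut(\A_U)_e$ and $\varphi\in\aut(U)$. Both $f$ and $h$ fix $XL$ for every basic set $X\subseteq U$, and hence so does $\varphi$. Thus $L^\varphi=L$ and $\varphi^S\in\aut_S(\A_S)$. By Condition~\eqref{cond},
\begin{equation}\label{factor}
\varphi^S=\sigma^S\tau^S\quad\text{for some } \sigma\in\aut_U(\A_U),\ \tau\in\aut_{G/L}(\A_{G/L}).
\end{equation}

Lift $\tau$ to $\beta\in\aut(G)$; then $U^\beta=U$ because $\tau$ fixes $S$. By Eq.~\eqref{factor}, the automorphism $\sigma^{-1}\varphi(\beta^U)^{-1}$ of $U$ is trivial on $S$. By Lemma~\ref{group}(3), it extends to some $\gamma\in\aut(G)$ that is trivial on $G/L$. Both $\beta$ and $\gamma$ have property~\eqref{modL}, so $f\beta^{-1}\gamma^{-1}$ fixes every basic set outside $U$. Its restriction to $U$ is $h\sigma$, so it also fixes every basic set inside $U$. Therefore $f\beta^{-1}\gamma^{-1}\in\aut(\A)$, as required.

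The last assertion of the theorem holds because both factors in~\eqref{cond} are subgroups of $\aut_S(\A_S)$. \qed

\section{Corollaries of the proof}

The hypothesis on $G$ entered Section~3 only through Lemma~\ref{group}. This gives a short proof of \cite[Lemma~5.3]{R}.

\begin{prop}
Theorem~$1$ remains true for every abelian group $G$ each of whose Sylow subgroups is elementary abelian or isomorphic to $C_4$.
\end{prop}

\begin{proof}
Lemma~\ref{group} can be verified in each Sylow subgroup separately, so let $G=C_4$. Statement~$(1)$ holds since $L'=L$. Statements~$(2)$ and~$(3)$ hold since proper quotients and proper subgroups of $C_4$ have no nontrivial automorphisms.
\end{proof}

Condition~\eqref{cond}, in turn, was needed only to obtain Eq.~\eqref{factor}. Recall that an $S$-ring $\B$ over a group $H$ is \emph{normal} if $\aut(\B)_e\leq\aut(H)$.

\begin{prop}\label{normal}
If $\A_U$ and $\A_{G/L}$ are normal, then Theorem~$1$ holds without Condition~\eqref{cond}.
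\end{prop}

\begin{proof}
In the notation of Section~3, $\varphi^S=(h^{-1})^Sf^S$. By normality, $h$ and $f^{G/L}$ are group automorphisms. So Eq.~\eqref{factor} holds with $\sigma=h^{-1}$ and $\tau=f^{G/L}$.
\end{proof}

\begin{prop}
Let $p$ be a prime and $m\geq 2$. There is a $CI$-$S$-ring $\A$ over $G=C_p^{3m}$ that is the nontrivial $S$-wreath product for exactly one $\A$-section $S=U/L$, and for which $\A_U$ and $\A_{G/L}$ are $CI$-$S$-rings but Condition~\eqref{cond} fails.
\end{prop}

\begin{proof}
Let $F$ be the field of order $p^m$. We use additive notation and let $F^*$ act on vector spaces over $F$ by scalar multiplication.

First we check that $\B=\cyc(F^*,F^2)$ is a normal $CI$-$S$-ring. Let $h\in\aut(\B)_0$. Then $u^h=\lambda_uu$ with $\lambda_u\in F^*$ for each $u\neq 0$. For linearly independent $u$ and $v$, the inclusion $u^h-v^h\in F^*(u-v)$ forces $\lambda_u=\lambda_v$. Two dependent vectors can be compared with a third, so $\lambda_u$ is constant. Thus $\aut(\B)_0=F^*$, the $S$-ring $\B$ is normal, and the translation group $T$ is the only Sylow $p$-subgroup of $\aut(\B)=T\rtimes F^*$. If $f\in\iso(\B)_0$, then $fTf^{-1}\leq\aut(\B)$. So $f$ normalizes $T$ and is therefore additive. Hence $\B$ is a $CI$-$S$-ring.

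Now put $G=F^3$, $U=F\times F\times 0$, $L=F\times 0\times 0$, and $\A=\cyc(K,G)$, where $K$ consists of the maps
$$(x,y,z)\mapsto(ax+bz,\,ay,\,az),\qquad a\in F^*,\ b\in F.$$
The basic sets are $F^*u$ for $u\in U$ and $F^*g+L$ for $g\notin U$. So $\A$ is the nontrivial $S$-wreath product for $S=U/L$, and both $\A_U$ and $\A_{G/L}$ are copies of $\B$. By Proposition~\ref{normal}, $\A$ is a $CI$-$S$-ring. If $S$ is identified with $F$, then the right-hand side of~\eqref{cond} is $F^*$. The basic sets of $\A_S$ are $\{0\}$ and $F^*$, so the left-hand side contains the map $y\mapsto y^p$. This map is not a scalar because $m\geq 2$, and Condition~\eqref{cond} fails.

Finally, suppose that $\A$ is the nontrivial $U_1/L_1$-wreath product. The $\A$-subgroups $U_1$ and $L_1$ are $F$-subspaces. Basic sets outside $U_1$ have size divisible by $p$, whereas those inside $U$ do not. So $U\leq U_1<G$, and hence $U_1=U$. The basic set $F\times 0\times F^*$ is then a union of $L_1$-cosets. Since $0\neq L_1\leq U$, this gives $L_1=L$.
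\end{proof}

\end{document}
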